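\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.4cm]{geometry}
\usepackage{hyperref}

\newcommand{\LC}{C_c^\infty(G_A)}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rcp}{rcp}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[Kernel truncation on Cuntz--Krieger algebras]{Spectrum, heat operators and isometries of Cuntz--Krieger algebras by kernel truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gerontogiannis, Goffeng and Mesland diagonalised the spectral triple that the logarithmic Dirichlet Laplacian defines on a Cuntz--Krieger algebra. We give a short proof of their theorem. On each martingale difference space the singular kernel can be truncated, and the Laplacian is then a multiplication operator. We deduce their other two main theorems, on heat kernels and on isometries. Two statements need correcting: one term of the eigenvalue formula, and the isometry group, which has a circle factor for each edge of the underlying graph rather than for each vertex.
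\end{abstract}

\maketitle

\section{Introduction}

A spectral triple becomes a computational tool once its operator is diagonalised. For the Cuntz--Krieger algebra $O_A$ \cite{CK}, Gerontogiannis, Goffeng and Mesland \cite{GGM} built a spectral triple from the logarithmic Dirichlet Laplacian of \cite{GM}, a singular integral operator. Their central theorem lists the eigenfunctions and eigenvalues. Two further theorems use this list to describe the heat operators and the isometries.

This paper contains short proofs of all three theorems, in corrected form. The diagonalisation rests on one observation. If a function $f$ on the shift space depends only on the first $n+1$ letters, then the Laplacian of $f$ is unchanged when the kernel is truncated at level $n$. The truncated kernel depends only on the first $n$ letters. So if $f$ is orthogonal to the functions of $n$ letters, the nonlocal part of the Laplacian vanishes.

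\subsection{Background}
It is well known that wavelets diagonalise integral operators of this type on ultrametric spaces. Khrennikov and Kozyrev \cite{KK,Koz} proved this in general, and their result is the closest antecedent of Lemma \ref{lem:trunc}. The proof in \cite{Koz} distinguishes points inside and outside the support of a wavelet, splits the integral into three regions, and sums over sub-balls and spheres. The proof in \cite[Lemma 4.2]{GGM} imports a similar case analysis from \cite{AA,GM} and then integrates over spheres. A separate combinatorial argument \cite[Lemma 4.5]{GGM} is needed there to see how the eigenvalues grow.

Another approach starts from the averaging operators over balls and assembles hierarchical Laplacians and their semigroups from them \cite{BGPW,BK}; see also \cite{Kig}. From this theory we borrow the practice of expanding in balls rather than spheres, and the summation by parts in Subsection \ref{subsec:heat}. The spectral triple of \cite{GGM} has since been studied in \cite{FGS,GG}, both of which quote the diagonalisation from \cite{GGM}.

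Truncation removes the case analysis, the spheres and the combinatorial lemma. It uses no earlier result on the Laplacian, and at no stage do we need a formula for a wavelet.

\subsection{Main results}
Let $A$ be a primitive $N\times N$ matrix with entries in $\{0,1\}$, where $N\geq2$. Let $\rho$ be its Perron--Frobenius eigenvalue, with right and left eigenvectors $u$ and $v$. The groupoid $G_A$ of $O_A$ is a disjoint union of bisections $G_\gamma$, labelled by pairs of words $\gamma=\alpha.\beta\in I_A$. We put $s(\gamma)=\beta$ and $|\gamma|=|\alpha|+|\beta|$. We set $\sgn(\gamma)=1$ if $|\beta|=1$, and $\sgn(\gamma)=-1$ otherwise. The operator of \cite{GGM} is $D=-\Delta+(2P_A-1)M_\ell$. All these objects are defined in Section \ref{sec:prel}.

\begin{mainthm}\label{thm:spec}
There is an orthonormal basis $(\e_\gamma,\e_{(\gamma,\nu,j)})\subset\LC$ of $L^2(G_A,\mu_{G_A})$ such that
\[
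D\e_\gamma=\sgn(\gamma)|\gamma|\,\e_\gamma,\qquad
D\e_{(\gamma,\nu,j)}=-\big(|\gamma|+\lambda_{s(\gamma)}(\nu)\big)\e_{(\gamma,\nu,j)}.
\]
Here $\gamma\in I_A$, the admissible word $\nu$ begins with $s(\gamma)$, and $1\leq j<\sum_iA_{\nu_{|\nu|},i}$. The numbers $\lambda_\beta(\nu)$ are the non-zero eigenvalues of $\Delta$. With $m=|\beta|$ and $n=|\nu|$, they are
\begin{equation}\label{eq:eig}
\lambda_\beta(\nu)=v_{\nu_1}\Big(\rho\,u_{\nu_m}+(\rho-1)\sum_{k=m+1}^{n}u_{\nu_k}\Big).
\end{equation}
\end{mainthm}

The transition probabilities $P_{i,j}=A_{i,j}u_j/(\rho u_i)$ satisfy $\rho u_i(1-P_{i,j})=\rho u_i-u_j$ whenever $A_{i,j}=1$. Hence \eqref{eq:eig} can be rewritten as
\begin{equation}\label{eq:eig2}
\lambda_\beta(\nu)=\rho\,v_{\nu_1}u_{\nu_n}+\rho\,v_{\nu_1}\sum_{k=m}^{n-1}u_{\nu_k}(1-P_{\nu_k,\nu_{k+1}}).
\end{equation}
This is the formula of \cite[Theorem 1]{GGM}, except that the first term is printed there as $1$. The two agree for the Cuntz algebra $O_N$, where all entries of $A$ equal $1$. Example \ref{ex:const} shows that the change is necessary in general. For the conformal measure, the corrected term is already stated in \cite{FGS,GG}.

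Next comes \cite[Theorem 2]{GGM}. In it, $\lambda>1$ is the parameter of the metric $\dd_{G_A}$ and $\delta=\log_\lambda\rho$.

\begin{mainthm}\label{thm:heat}
For $O_N$, put $\theta=1-N^{-1}$, $\delta'=\theta/\log\lambda$ and $q=N\e^{-t\theta}$. If $t>\theta^{-1}\log N$, then $\e^{-t|D|}$ has a continuous and integrable kernel $K_t$ on $G_A\times G_A$. It vanishes outside $\bigsqcup_\gamma G_\gamma\times G_\gamma$, and for $g,g'\in G_\gamma$,
\[
K_t(g,g')=\e^{-t|\gamma|}\Big(h_\gamma(t)+H_\gamma(t)\,\dd_{G_A}(g,g')^{-\delta+\delta't}\Big),
\]
where
\[
h_\gamma(t)=N^{|s(\gamma)|}\Big(1-\frac{(N-1)\e^{-t}}{q-1}\Big),\qquad
H_\gamma(t)=\frac{N-q}{q-1}\,\e^{-t(1-\theta|s(\gamma)|)}.
\]
Thus on each $G_\gamma$ the heat operator is a multiple of a Riesz potential plus an operator of rank one.
\end{mainthm}

We derive it from a formula valid for every $A$ and every $t>0$, Proposition \ref{prop:heat}.

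Finally, let $\mathcal E=\{(i,j):A_{i,j}=1\}$ be the edge set of the graph of $A$, and let $\Aut(A)$ be the group of permutations of $\{1,\dots,N\}$ that preserve $\mathcal E$.

\begin{mainthm}\label{thm:iso}
The triple $(\LC,L^2(G_A,\mu_{G_A}),D)$ is a spectral triple whose isometry group is the compact Lie group $\mathbb T^{\mathcal E}\rtimes\Aut(A)$. Every isometry has Voiculescu entropy zero.
\end{mainthm}

In \cite[Theorem 3]{GGM}, and again in \cite{FGS}, the group is given as $\mathbb T^N\rtimes\Aut(A)$. That is always a proper subgroup; see Remark \ref{rem:edges}. The idea of testing an isometry on the low eigenspaces is taken from \cite{CR,GGM}. For the entropy, a compactness argument replaces the appeal to the methods of \cite{SZ}. The $K$-homology computations of \cite{GGM} are not part of these three theorems, and we do not revisit them.

\subsection*{Notation}
A non-empty word $\beta$ is written $\hat\beta\beta_*$, where $\beta_*$ is its last letter. For sequences $x$ and $y$, we put $x|_n=x_1\ldots x_n$ and let $|x\wedge y|\leq\infty$ be the length of their longest common prefix. The characteristic function of a set $X$ is $\chi_X$. References to \cite{GGM} are to the arXiv version.

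\section{Preliminaries}\label{sec:prel}

This section fixes the definitions, which are those of \cite{GGM}.

\subsection{The shift space}
A finite or infinite word in $\{1,\dots,N\}$ is \emph{admissible} if each pair of consecutive letters lies in $\mathcal E$. Let $\Sigma_A$ be the space of infinite admissible words, $\sigma$ the left shift, and $C(\nu)\subset\Sigma_A$ the cylinder of words beginning with $\nu$. Fix $\lambda>1$ and put $\dd(x,y)=\lambda^{-|x\wedge y|}$ and $\delta=\log_\lambda\rho$, so that
\[
\dd(x,y)^{-\delta}=\rho^{|x\wedge y|}.
\]
We have $\rho>1$, and we take $u$ and $v$ positive with $\sum_iu_iv_i=1$. The Parry measure is given on non-empty admissible words by
\begin{equation}\label{eq:mu}
\mu(C(\nu))=v_{\nu_1}u_{\nu_*}\,\rho^{1-|\nu|}.
\end{equation}
By the uniqueness part of the Perron--Frobenius theorem, $u$ and $v$ are $\Aut(A)$-invariant. Positivity and invariance are the only properties of $v$ that we use. Taking $v$ constant, our results therefore also hold for the conformal measure used in \cite{FGS,GG}.

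\subsection{The groupoid and its bisections}
The Deaconu--Renault groupoid $G_A$ consists of the triples
\[
(x,k,y)=(\alpha\omega,\ |\alpha|-|\eta|,\ \eta\omega)\in\Sigma_A\times\mathbb Z\times\Sigma_A,
\]
where $\alpha,\eta$ are finite, possibly empty, words and $\omega\in\Sigma_A$. The product is $(x,k,y)(y,l,y')=(x,k+l,y')$ and the source map is $s(x,k,y)=y$.

Each triple has a unique shortest expression of this form. It is the one in which $\alpha$ and $\eta$ have no common last letter. We label the triple by $\alpha$ and $\beta=\eta\omega_1$. Accordingly, let $I_A$ be the set of pairs $\alpha.\beta$ such that $\beta$ is non-empty, $\beta$ and $\alpha\beta_*$ are admissible, and $\alpha$ and $\hat\beta$ have no common last letter. Then
\[
G_A=\bigsqcup_{\gamma\in I_A}G_\gamma,\qquad
G_{\alpha.\beta}=\{(\alpha\omega,\ |\alpha|-|\hat\beta|,\ \hat\beta\omega):\omega\in C(\beta_*)\}.
\]
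These are exactly the non-empty bisections $G_\gamma$ of \cite{GGM}. The condition on last letters is made explicit in \cite{FGS}. Each $G_{\alpha.\beta}$ is compact and open, and $s$ maps it homeomorphically onto $C(\beta)$.

Put $\tau(x,k,y)=(\sigma x,k-1,y)$. This map preserves $s$, and by the formula for $G_{\alpha.\beta}$ it restricts to bijections
\begin{equation}\label{eq:tau}
G_{i\alpha.\beta}\longrightarrow G_{\alpha.\beta},\qquad
G_{\varnothing.\beta}\longrightarrow\bigsqcup_{j:\,(\beta_*,j)\in\mathcal E}G_{\varnothing.\beta j}.
\end{equation}

\subsection{The metric, the measure and the operator $D$}
We identify $G_{\alpha.\beta}$ with $C(\beta)$ by means of $s$, and transport $\dd$ and $\mu$ to it. Distinct bisections are placed at infinite distance. This defines $\dd_{G_A}$ and $\mu_{G_A}$.

Let $\LC$ be the space of locally constant functions with compact support. The logarithmic Dirichlet Laplacian acts on it one bisection at a time. On $G_{\alpha.\beta}\cong C(\beta)$ it is
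\begin{equation}\label{eq:Delta}
\Delta f(x)=\int_{C(\beta)}\big(f(x)-f(y)\big)\rho^{|x\wedge y|}\,\dd\mu(y),
\end{equation}
where the integrand vanishes for $y$ near $x$. Let $M_\ell$ be multiplication by $|\gamma|$ on $G_\gamma$. Let $P_A$ be the orthogonal projection onto the closed span of the $\chi_{G_\gamma}$ with $|s(\gamma)|=1$. We define
\[
D=-\Delta+(2P_A-1)M_\ell\quad\text{on }\LC,
\]
and use the same symbols for the closures of these operators.

\subsection{The representation of $O_A$}
The following standard facts \cite{CK,Ren1,Ren2} are needed only for Theorem \ref{thm:iso}. The algebra $O_A=C_r^*(G_A)$ is nuclear and acts on $L^2(G_A,\mu_{G_A})$ by left convolution. Its dense $*$-subalgebra $\LC$ is generated by the partial isometries $S_1,\dots,S_N$, which act by
\begin{equation}\label{eq:S}
S_if=\chi_{\{x_1=i\}}\cdot(f\circ\tau).
\end{equation}
The projections $p_i=S_iS_i^*$ are multiplication by $\chi_{\{x_1=i\}}$, and $S_i^*S_i=\sum_jA_{i,j}p_j$. Restriction to the unit space extends to a faithful conditional expectation $\Phi:O_A\to C(\Sigma_A)$.

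Let $\xi$ be the characteristic function of the unit space, so that $a\xi=a$ for $a\in\LC$. We have $\|a\xi\|^2=\int\Phi(a^*a)\,\dd\mu$, and $\mu$ has full support. Hence $a\mapsto a\xi$ is injective on $O_A$.

\section{The logarithmic Dirichlet Laplacian}

\subsection{Spectral decomposition}
Fix $\gamma=\alpha.\beta$ and put $m=|\beta|$. For $n\geq m$, let $\F_n\subset L^2(C(\beta),\mu)$ be the space of functions of the first $n$ letters. These spaces increase with $n$, and $\F_m$ consists of the constants. Their union is the dense subspace of locally constant functions.

\begin{lemma}\label{lem:trunc}
If $f\in\F_{n+1}\ominus\F_n$, then $\Delta f(x)=\lambda_\beta(x|_n)f(x)$, with $\lambda_\beta$ as in \eqref{eq:eig}.
\end{lemma}

\begin{proof}
Fix $x$ and consider the truncated kernel
\[
J(y)=\rho^{\min(|x\wedge y|,\,n)}=\rho^m+\sum_{k=m+1}^n(\rho^k-\rho^{k-1})\chi_{C(x|_k)}(y).
\]
It differs from $\rho^{|x\wedge y|}$ only where $|x\wedge y|\geq n+1$, and there $f(y)=f(x)$. It belongs to $\F_n$, so it is orthogonal to $f$. Hence
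\[
\Delta f(x)=\int_{C(\beta)}\big(f(x)-f(y)\big)J(y)\,\dd\mu(y)=f(x)\int_{C(\beta)}J\,\dd\mu .
\]
Integrating $J$ term by term with \eqref{eq:mu} gives \eqref{eq:eig}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spec}]
A function in $\F_{n+1}$ is orthogonal to $\F_n$ exactly when it has mean zero on each cylinder $C(\nu)\subset C(\beta)$ with $|\nu|=n$. So $\F_{n+1}\ominus\F_n$ is the orthogonal sum of the spaces $W_\nu$ of mean-zero linear combinations of the $\chi_{C(\nu i)}$, and $\dim W_\nu=\sum_iA_{\nu_*,i}-1$. Choose any orthonormal basis $(\e_{(\gamma,\nu,j)})_j$ of each $W_\nu$, and let $\e_\gamma$ be the normalised constant function. Together these form an orthonormal basis of $L^2(G_\gamma)$.

Clearly $\Delta\e_\gamma=0$, and $\Delta=\lambda_\beta(\nu)$ on $W_\nu$ by Lemma \ref{lem:trunc}. By definition, $(2P_A-1)M_\ell$ equals $\sgn(\gamma)|\gamma|$ on $\e_\gamma$ and $-|\gamma|$ on each $W_\nu$. Taking the union over $\gamma$ finishes the proof.
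\end{proof}

\begin{cor}\label{cor:growth}
There are constants $C_0,C_1>0$, independent of $\beta$ and $\nu$, such that
\[
C_0(|\nu|-|\beta|+1)\leq\lambda_\beta(\nu)\leq C_1(|\nu|-|\beta|+1).
\]
The operators $\Delta$ and $D$ are essentially self-adjoint on $\LC$. Moreover, $|D|=\Delta+M_\ell$, and $D$ has compact resolvent.
\end{cor}

\begin{proof}
Formula \eqref{eq:eig} is a sum of $|\nu|-|\beta|+1$ terms from a fixed finite set of positive numbers. This gives the estimate. It follows that only finitely many basis vectors have their $D$-eigenvalue in a given bounded set. The other claims are read off from the eigenbasis.
\end{proof}

\begin{example}\label{ex:const}
Let $N=3$, with $A_{i,j}=1$ exactly when $i\neq j$. Then $\rho=2$, and $C(1)$ is the union of $C(12)$ and $C(13)$, each of measure $1/6$. For $\beta=1$ and $f=\chi_{C(12)}-\chi_{C(13)}$, definition \eqref{eq:Delta} gives directly $\Delta f=2\cdot2\cdot\frac16f=\frac23f$. This agrees with \eqref{eq:eig2}. If the first term of \eqref{eq:eig2} were $1$, then $\Delta$ would have no eigenvalue in $(0,1)$.
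\end{example}

\subsection{Heat kernels}\label{subsec:heat}
We continue to work on $G_\gamma\cong C(\beta)$. Put $\Lambda_n(x)=\lambda_\beta(x|_n)$ for $n\geq m$, and $\Lambda_{m-1}=0$. By \eqref{eq:eig}, these functions increase uniformly to infinity.

\begin{prop}\label{prop:heat}
For every $A$ and every $t>0$, the operator $\e^{-t\Delta}$ on $L^2(G_\gamma)$ has the non-negative kernel
\begin{equation}\label{eq:heat}
k_t(x,y)=\sum_{n=m}^{|x\wedge y|}\frac{\e^{-t\Lambda_{n-1}(x)}-\e^{-t\Lambda_n(x)}}{\mu(C(x|_n))},
\end{equation}
and $\int k_t(x,y)\,\dd\mu(y)=1$ for all $x$.
\end{prop}

\begin{proof}
The orthogonal projection $E_n$ onto $\F_n$ averages over the cylinders of length $n$. Its kernel is $\mu(C(x|_n))^{-1}$ where $|x\wedge y|\geq n$, and $0$ elsewhere. Lemma \ref{lem:trunc} and summation by parts give the strongly convergent expansions
\[
\e^{-t\Delta}=E_m+\sum_{n\geq m}\e^{-t\Lambda_n}(E_{n+1}-E_n)=\sum_{n\geq m}\big(\e^{-t\Lambda_{n-1}}-\e^{-t\Lambda_n}\big)E_n,
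\]
since the boundary term $\e^{-t\Lambda_n}E_{n+1}$ tends to $0$ in norm. The coefficients on the right are non-negative and sum to $1$. By monotone convergence we may add the kernels.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heat}]
For $O_N$ we have $\rho=N$ and $v_iu_j=N^{-1}$. Thus $\mu(C(x|_n))=N^{-n}$ and $\Lambda_n=1+\theta(n-m)$ for $n\geq m$. The hypothesis on $t$ says that $q<1$, and \eqref{eq:heat} is a geometric sum:
\[
k_t(x,y)=N^m\Big(1-\e^{-t}+\e^{-t}(N-q)\sum_{0\leq l<|x\wedge y|-m}q^l\Big)=h_\gamma(t)+H_\gamma(t)\,q^{|x\wedge y|}.
\]
Here $q^{|x\wedge y|}=\dd(x,y)^{-\delta+\delta't}$, which is continuous because the exponent is positive. Since $|D|=\Delta+|\gamma|$ on $G_\gamma$, the formula for $K_t$ follows. Finally, $k_t\geq0$ has integral $1$ in $y$, so
\[
\|K_t\|_{L^1}=\sum_{\alpha.\beta\in I_A}\e^{-t(|\alpha|+|\beta|)}N^{-|\beta|}\leq\sum_{a\geq0}(N\e^{-t})^a\sum_{b\geq1}\e^{-tb}.
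\]
This is finite because $t>\log N$.
\end{proof}

\begin{remark}
The heat kernel for matrices with constant row sums is computed in \cite{GG} from explicit wavelets, and the general case is posed there as Open problem 1. For every $A$, formula \eqref{eq:heat} gives the kernel on each bisection as an explicit sum, finite off the diagonal. We do not claim a Riesz form in general. Sums of this shape are familiar from \cite{BGPW,Kig}.
\end{remark}

\subsection{Commutators}
To obtain a spectral triple it remains to bound the commutators. We do so for $D$ as a whole.

\begin{prop}\label{prop:comm}
For every $a\in\LC$, the commutator $[D,a]$ is bounded on the core $\LC$.
\end{prop}

\begin{proof}
It suffices to take $a=S_i$. The letter $x_1$ is constant on each $G_\gamma$, so $D$ commutes with $S_i^*S_i$. Therefore $[D,S_i]=(D-S_iDS_i^*)S_i$. By \eqref{eq:tau} and \eqref{eq:S}, the operator $D-S_iDS_i^*$ acts separately on each $G_\gamma\subset\{x_1=i\}$. We bound it uniformly in $\gamma$.

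If $\gamma=i\alpha.\beta$, then $\tau$ preserves $\beta$ and lowers $|\gamma|$ by one. So $D-S_iDS_i^*=2P_A-1$ on $G_\gamma$.

If $\gamma=\varnothing.\beta$, then $\tau$ sends the sets $C(\beta j)$ onto distinct bisections. On these, $P_A=0$ and $M_\ell=|\beta|+1$. On $G_\gamma$ itself $P_AM_\ell=P_A$, because $P_A$ vanishes there unless $|\beta|=1$. So $D-S_iDS_i^*=1+2P_A-R$, where
\[
Rf(x)=\rho^{|\beta|}\int_{\{y:\,|x\wedge y|=|\beta|\}}\big(f(x)-f(y)\big)\,\dd\mu(y)
\]
is the part of $\Delta$ that couples different $C(\beta j)$. By Cauchy--Schwarz and \eqref{eq:mu}, $\|R\|\leq2\rho^{|\beta|}\mu(C(\beta))\leq2\rho\max_{k,l}v_ku_l$.
\end{proof}

\section{Isometries and entropy}

Following Park \cite{Park}, an automorphism $\varphi$ of $O_A$ is an \emph{isometry} if some unitary $U$ on $L^2(G_A,\mu_{G_A})$ satisfies $UDU^*=D$ and $UaU^*=\varphi(a)$ for all $a\in O_A$. We do not assume that $U\xi=\xi$. The isometries form a group $\mathsf G_D$, which carries the topology of pointwise norm convergence.

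For $(i,j)\in\mathcal E$ put $T_{ij}=S_ip_j$. These elements generate $O_A$, since $S_i=\sum_jT_{ij}$. As functions on the groupoid, $p_i=\chi_{G_{\varnothing.i}}$ and $T_{ij}=\chi_{G_{i.j}}$. Write
\[
B_1=\operatorname{span}\{p_i\},\qquad B_2=\operatorname{span}\{T_{ij}\}.
\]
Theorem \ref{thm:spec} gives $\ker(D-k)=B_k\xi$ for $k=1,2$.

\begin{prop}\label{prop:iso}
For each $z\in\mathbb T^{\mathcal E}$ and $\pi\in\Aut(A)$ there is an isometry $\varphi$ with
\begin{equation}\label{eq:iso}
\varphi(T_{ij})=z_{ij}T_{\pi(i)\pi(j)},\qquad(i,j)\in\mathcal E.
\end{equation}
Every isometry has this form for a unique pair $(z,\pi)$.
\end{prop}

\begin{proof}
Let $\varphi$ be an isometry, implemented by $U$. Since $U$ preserves the eigenspaces of $D$, we have $U\xi=b\xi$ for some $b\in B_1$. Then $Ua\xi=\varphi(a)b\xi$, and injectivity of $a\mapsto a\xi$ yields
\[
\varphi(B_k)\,b=B_k,\qquad k=1,2.
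\]
As $1\in B_1$, the element $b$ has a left inverse. So $bp_i\neq0$ for all $i$, and $b$ is invertible in $B_1$. Since $B_kB_1\subset B_k$, we conclude that $\varphi(B_k)=B_k$.

Thus $\varphi$ permutes the minimal projections of $B_1$, say $\varphi(p_i)=p_{\pi(i)}$, and it maps $p_iB_2p_j$ isometrically onto $p_{\pi(i)}B_2p_{\pi(j)}$. The space $p_iB_2p_j$ is $\mathbb CT_{ij}$ if $(i,j)\in\mathcal E$, and zero otherwise. Hence $\pi\in\Aut(A)$ and \eqref{eq:iso} holds. The pair $(z,\pi)$ is unique because the $T_{ij}$ are linearly independent and every vertex emits an edge.

For existence we may treat $\pi$ and $z$ separately. Acting letter by letter, $\pi$ defines an automorphism of $G_A$ that preserves $\dd_{G_A}$ and $\mu_{G_A}$. It permutes the $G_{\alpha.\beta}$ without changing $|\alpha|$ or $|\beta|$. The induced unitary therefore commutes with $D$, and it conjugates $S_i$ to $S_{\pi(i)}$.

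Given $z$, put $z(\nu)=\prod_{1\leq k<|\nu|}z_{\nu_k\nu_{k+1}}$. Let $c:G_A\to\mathbb T$ take the constant value $z(\alpha\beta_*)\overline{z(\beta)}$ on $G_{\alpha.\beta}$. Multiplication by $c$ is a unitary that is scalar on each bisection, so it commutes with $D$. In both cases of \eqref{eq:tau} we have $c(g)=z_{x_1x_2}\,c(\tau g)$ for $g=(x,k,y)$. Since $T_{ij}f=\chi_{\{x_1x_2=ij\}}\cdot(f\circ\tau)$, this unitary conjugates $T_{ij}$ to $z_{ij}T_{ij}$.
\end{proof}

\begin{remark}\label{rem:edges}
The subgroup $\mathbb T^N\rtimes\Aut(A)$ consists of the isometries for which $z_{ij}$ does not depend on $j$. This restriction enters \cite[Section 6]{GGM} where the matrix of $\varphi$ on $B_2$ is taken to factor as a product of two $N\times N$ matrices, one for each index. It fails, for example, for the isometry of $O_2$ given by
\[
S_1\mapsto S_1(p_1-p_2),\qquad S_2\mapsto S_2.
\]
A primitive matrix with $N\geq2$ has more than $N$ non-zero entries, so the two Lie groups never have the same dimension. Requiring $U\xi=\xi$ would not change this, since the unitaries constructed above fix $\xi$.
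\end{remark}

\subsection{Voiculescu entropy}
Let $B$ be a unital nuclear $C^*$-algebra, $\Omega\subset B$ a finite set and $\varepsilon>0$. Consider unital completely positive maps $\psi_1:B\to C$ and $\psi_2:C\to B$, with $C$ a finite-dimensional $C^*$-algebra, such that $\|\psi_2\psi_1(a)-a\|<\varepsilon$ for all $a\in\Omega$. Such maps exist by nuclearity, and $\rcp(\Omega,\varepsilon)$ is the least possible rank of $C$. The entropy \cite{Voi} of an automorphism $\varphi$ is
\[
\operatorname{ht}(\varphi)=\sup_{\Omega,\varepsilon}\ \limsup_{n\to\infty}\frac1n\log\rcp\Big(\bigcup_{k=0}^n\varphi^k(\Omega),\varepsilon\Big).
\]
The next lemma transcribes the classical argument that equicontinuous maps have entropy zero. It may well be folklore.

\begin{lemma}\label{lem:ent}
If $\varphi$ preserves a finite-dimensional subspace that generates $B$, then $\operatorname{ht}(\varphi)=0$.
\end{lemma}

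\begin{proof}
The elements whose $\varphi$-orbit is totally bounded form a $C^*$-subalgebra. It contains the given subspace, so it is all of $B$. Given $\Omega$ and $\varepsilon$, we can thus choose a finite $\varepsilon/3$-net $\Omega'$ for $\bigcup_{k\geq0}\varphi^k(\Omega)$. Unital completely positive maps are contractions, so
\[
\rcp\Big(\bigcup_{k=0}^n\varphi^k(\Omega),\varepsilon\Big)\leq\rcp(\Omega',\varepsilon/3).
\]
The right side does not depend on $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
Corollary \ref{cor:growth} and Proposition \ref{prop:comm} show that we have a spectral triple. By Proposition \ref{prop:iso}, the map $\varphi\mapsto\pi$ is a split surjective homomorphism $\mathsf G_D\to\Aut(A)$ with kernel $\mathbb T^{\mathcal E}$, on which $\Aut(A)$ acts by permuting the edges. The resulting isomorphism $\mathbb T^{\mathcal E}\rtimes\Aut(A)\to\mathsf G_D$ is continuous by \eqref{eq:iso}, hence a homeomorphism by compactness. Every isometry preserves $B_2$, so Lemma \ref{lem:ent} shows that its entropy is zero.
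\end{proof}

Applied to the span of $S_1,\dots,S_N$, Lemma \ref{lem:ent} also gives \cite[Theorem 6.5]{GGM}: every automorphism that acts linearly on the generators has entropy zero.

\end{document}
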